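# The total mass of a log-concave function: arbitrary perturbations, analyticity and the second variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colesanti and Fragalà computed the first variation of the integral of a smooth log-concave function under sup-convolution, and Rotem removed their regularity assumptions. We extend Rotem's formula to completely arbitrary perturbations of the support function, and characterize two-sided differentiability. We then go beyond first order. We prove an exact Minkowski-type formula for the total mass, which shows that it is real analytic in the coefficients. We show that the second variation exists for every compactly supported perturbation, and that it can fail to exist otherwise. Finally we settle the case of zero mass, disproving a conjecture of Colesanti and Fragalà.

## 1. Introduction

Let $\mathcal L$ be the class of proper, lower semicontinuous convex functions $u:\mathbb R^n\to(-\infty,\infty]$ that tend to $\infty$ at infinity. Each satisfies $u\ge c|x|-C$ for some $c,C>0$. Let $\mathcal A=\{e^{-u}:u\in\mathcal L\}$ and $J(f)=\int f\,dx$. For $f_i=e^{-u_i}\in\mathcal A$ and $t_i>0$, put
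$$(t_1\cdot f_1\oplus\dots\oplus t_m\cdot f_m)(x)=\sup\Big\{\prod f_i(x_i)^{t_i}:\sum t_ix_i=x\Big\}.$$
This function equals $e^{-u_t}$, where $u_t\in\mathcal L$ has Legendre transform $u_t^*=\sum t_iu_i^*$.

Throughout, $f=e^{-u}$, $g=e^{-v}$, $\varphi=u^*$ and $\psi=v^*$. We write $S_f$ for the closure of $\operatorname{dom}u$ and $h_S$ for the support function of a set $S$. We put
$$M(t)=J(f\oplus t\cdot g),\qquad M(0)=J(f),\qquad \delta J(f,g)=\lim_{t\downarrow0}\frac{M(t)-M(0)}t .$$
When $J(f)>0$, the area measures of $f$ are
$$\mu_f=(\nabla u)_\#(f\,dx),\qquad \nu_f=(n_f)_\#\big(f\,\mathcal H^{n-1}|_{\partial S_f}\big),$$
where $n_f$ is the Gauss map of $S_f$.

### Known results

The main theorem of Colesanti and Fragalà [CF, Theorems 4.5 and 4.6] is the formula
$$\delta J(f,g)=\int_{\mathbb R^n}\psi\,d\mu_f+\int_{S^{n-1}}h_{S_g}\,d\nu_f. \tag{1.1}$$
They assume that $u,v$ are of class $C^2_+$ with suitable boundary behaviour, and that $\varphi-c\psi$ is convex for some $c>0$. After the work in [CK] and [R1], Rotem [R2] proved (1.1) for all $f\in\mathcal A$ with $J(f)>0$ and all upper semicontinuous log-concave $g$. This is the best known form of (1.1). It leaves three questions.

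*Non-convex perturbations.* Variational arguments require the derivative of $\int e^{-(\varphi+t\xi)^*}$ for non-convex $\xi$ and for both signs of $t$. For general $f$, this is known when $\xi$ is bounded and continuous [R1], and when $\xi$ is the support function of a convex body (Falah and Rotem [FR, §2]). Ulivelli [U] treats $u$ with compact domain and continuous $\xi$ at bounded distance from a continuous $1$-homogeneous function. The general case is left open in [U] and [FR].

*Higher order.* When $g$ is the indicator of a convex body, $M$ is a polynomial [BCF, MR]. In general it is not. Second derivatives are classical for smooth data; see [BL]. I know of no higher-order result for general non-smooth pairs.

*Zero mass.* In [CF, Remark 3.7] it is conjectured that $\delta J(f,g)$ also exists when $J(f)=0$. This is proved there for $n=1$.

### New results

Let $\xi:\mathbb R^n\to(-\infty,\infty]$ be any function, not necessarily measurable. For $y\in\operatorname{dom}\varphi$, and for $\theta\in S^{n-1}$ with $h_{S_f}(\theta)<\infty$, define
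$$\xi_0(y)=\inf\Big\{\liminf_k\xi(y_k):\ y_k\to y,\ \varphi(y_k)\to\varphi(y)\Big\},$$
$$\xi_\infty(\theta)=\inf\Big\{\liminf_k\frac{\xi(y_k)}{|y_k|}:\ |y_k|\to\infty,\ \frac{y_k}{|y_k|}\to\theta,\ \frac{\varphi(y_k)}{|y_k|}\to h_{S_f}(\theta)\Big\}.$$

**Theorem A (arbitrary perturbations).** *Let $f\in\mathcal A$ with $J(f)>0$, and put $J_t=\int e^{-(\varphi+t\xi)^*}dx$.*

*(i) If $\xi\ge -C(1+|y|+|\varphi|)$ on $\operatorname{dom}\varphi$ for some $C$, then*
$$\lim_{t\downarrow0}\frac{J_t-J(f)}t=\int\xi_0\,d\mu_f+\int\xi_\infty\,d\nu_f\ \in(-\infty,\infty]. \tag{1.2}$$
*If there is no such $C$, then $J_t=0$ for all $t>0$.*

*(ii) Suppose that $\xi$ is real valued and $|\xi|\le C(1+|y|+|\varphi|)$. Then $J_t$ has a two-sided derivative at $0$ if and only if $(-\xi)_0=-\xi_0$ holds $\mu_f$-a.e. and $(-\xi)_\infty=-\xi_\infty$ holds $\nu_f$-a.e.*

Thus the right derivative is determined for every $\xi$. Two special cases are worth recording.

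* For $\xi=\psi$, formula (1.2) is Rotem's theorem. Indeed $\psi_0=\psi$ by lower semicontinuity, and $\psi_\infty\ge h_{S_g}$ by Young's inequality. The sequence $y_k=y_0+k\theta$ with $y_0\in\operatorname{dom}\varphi\cap\operatorname{dom}\psi$ gives equality. If there is no such $y_0$, both formulas give $+\infty$.
* Suppose $\xi$ is continuous and $\xi(r\theta)/r$ converges uniformly, as $r\to\infty$, to a finite limit $\bar\xi(\theta)$. Then the two-sided derivative exists and equals $\int\xi\,d\mu_f+\int\bar\xi\,d\nu_f$. This functional Aleksandrov lemma contains the three results on non-convex perturbations quoted above.

The same proof removes the remaining hypotheses from the $L_p$ and $\alpha$-concave versions of (1.1); see Corollaries 3.1 and 3.2.

**Theorem B (all orders).** *Let $f_1,\dots,f_m\in\mathcal A$. There are positive Radon measures $\Theta_\alpha$ on $(\mathbb R^n)^m$, indexed by the multi-indices $\alpha$ with $|\alpha|=n$ and concentrated on $\prod\operatorname{dom}u_i$, such that for all $t\in(0,\infty)^m$*
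$$J(t_1\cdot f_1\oplus\dots\oplus t_m\cdot f_m)=\sum_{|\alpha|=n}t^\alpha\int f_1(x_1)^{t_1}\cdots f_m(x_m)^{t_m}\,d\Theta_\alpha. \tag{1.3}$$
*The left side extends holomorphically to $\{\operatorname{Re}t_i>0\text{ for all }i\}$. For a pair $f,g\in\mathcal A$, with $\Theta_j=\Theta_{(n-j,j)}$, the following also hold.*

*(i) If $\varphi,\psi$ are finite and $\varphi-c\psi$ is convex for some $c>0$, then $M$ extends holomorphically to $\{\operatorname{Re}t>-c\}$.*

*(ii) If $v$ is bounded on its domain, then $M$ extends to an entire function, and*
$$M^{(k)}(0)=\sum_{j=0}^{\min(k,n)}\frac{k!}{(k-j)!}\int f(x)\,(\log g(z))^{k-j}\,d\Theta_j(x,z).$$

For indicators of convex bodies, (1.3) is Minkowski's theorem on mixed volumes. Part (i) shows that the hypotheses of [CF], even with all smoothness dropped, give analyticity at $t=0$. The measures $\Theta_\alpha$ are obtained by compactness, and no uniqueness is claimed.

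**Theorem C (second variation).**

*(i) Let $f,g\in\mathcal A$ with $S_g$ compact. Then $M\in C^1[0,\infty)$, and the limits*
$$\delta^2J(f,g):=\lim_{t\downarrow0}M''(t)=\lim_{t\downarrow0}\frac{2\,(M(t)-M(0)-tM'(0))}{t^2} \tag{1.4}$$
*exist in $[-\infty,\infty)$ and are equal.*

*(ii) Compactness of $S_g$ cannot be omitted. For every $n\ge2$ and $f=e^{-|x|}$, there is a positive $g\in\mathcal A$ with $\delta J(f,g)=0$ for which the last quotient in (1.4) stays bounded but has no limit.*

**Theorem D (zero mass).** *Let $f\in\mathcal A$ with $J(f)=0$. Translate $f$ so that the affine hull $E$ of $\operatorname{dom}u$ is a linear subspace, of codimension $\ell\ge1$. Let $P$ be the orthogonal projection onto $E^\perp$. Then for every $g\in\mathcal A$,*
$$\lim_{t\downarrow0}\frac{M(t)}{t^\ell}=\operatorname{Vol}_\ell(P\operatorname{dom}v)\int_Ee^{-(u\,\square\,v^\infty)}\ \in[0,\infty], \tag{1.5}$$
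*where $\square$ is infimal convolution and $v^\infty$ is the recession function of $v$. Moreover, $\delta J(f,g)$ exists in $[0,\infty]$ for all $g\in\mathcal A$ if and only if $\ell=1$.*

Here an integral over $E=\{0\}$ means evaluation at $0$. Theorem D shows that the conjecture of [CF] is false in every dimension $n\ge2$.

**Sources of ideas.** Viewing $J$ as a weighted volume of the epigraph follows [U, FR]. Differentiating radial functions follows [HLYZ]. Weighted variational formulas for compact bodies are in [Li, KL]. Combining concavity with exhaustion by compact perturbations is Rotem's idea [R1, R2]. Expansion into mixed discriminants appears in the smooth setting in [CF], and it underlies the mixed Monge–Ampère measures of [CLM]. Standard convex analysis [Ro] and the area formula for Lipschitz maps are used freely.

## 2. A variational formula for unbounded convex sets

Let $V:\mathbb R^d\to(0,\infty)$ be convex, let $\beta>d$, and let $W$ be the measure with density $w=V^{-\beta}$. Put $G(a)=-a^{-1/(\beta-d)}$, an increasing bijection from $[0,\infty]$ to $[-\infty,0]$. Borell's inequality [Bo] states that
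$$G\big(W((1-\lambda)K+\lambda L)\big)\ge(1-\lambda)G(W(K))+\lambda G(W(L)) \tag{2.1}$$
for $0<\lambda<1$ and nonempty convex sets $K,L$ of finite measure.

Fix a closed convex set $K$, possibly unbounded, with $0<W(K)<\infty$, and write $h=h_K$. Almost every $X\in\partial K$ is *regular*, meaning that it has a unique outer unit normal $N=N(X)$.

Let $K_t$, $0<t\le1$, be nonempty closed convex sets such that
$$(1-\lambda)K+\lambda K_t\subset K_{\lambda t}\qquad(0<\lambda,t\le1). \tag{2.2}$$
Where $h$ is finite, (2.2) shows that $(h_{K_t}-h)/t$ increases as $t\downarrow0$. Call the limit $\dot h$. It is a Borel function.

**Proposition 2.1.** *Under these assumptions,*
$$\lim_{t\downarrow0}\frac{W(K_t)-W(K)}t=\int_{\partial K}\dot h(N)\,w\,d\mathcal H^{d-1}\in(-\infty,\infty].$$

*Proof.* The case $K=\mathbb R^d$ is trivial. Otherwise translate the sets and the measure so that $0\in\operatorname{int}K$, and let $p$ be the gauge of $K$.

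*Step 1: integrability.* The convex set $S=\{X\in2K:V(X)\le V(0)+1\}$ has interior points. Since $S/2\subset S\cap K$ and $W(K)<\infty$, it has finite volume. Hence it lies in an open ball of some radius $R$ about $0$. By convexity, $V(X)\ge V(0)+|X|/R$ for $X\in2K$ with $|X|\ge R$. Therefore
$$w(X)\le C(1+|X|)^{-\beta}\quad\text{on }2K. \tag{2.3}$$
The map $(X,s)\mapsto sX$ is a locally Lipschitz bijection from $\partial K\times(0,\infty)$ onto $\{p>0\}$. Its Jacobian is $s^{d-1}h(N)$. Integrating over $0<s<1$ gives
$$\int_{\partial K}h(N)(1+|X|)^{-\beta}d\mathcal H^{d-1}\le d\int_{\mathbb R^d}(1+|Z|)^{-\beta}dZ<\infty. \tag{2.4}$$

*Step 2: compact perturbations.* Let $L$ be nonempty, compact and convex, and put $K^\lambda=(1-\lambda)K+\lambda L$. We claim that
$$\frac{d}{d\lambda}\Big|_{0^+}W(K^\lambda)=I(L):=\int_{\partial K}(h_L-h)(N)\,w\,d\mathcal H^{d-1}\in\mathbb R. \tag{2.5}$$
Choose $c$ with $L\cup(-L)\subset cK$. For small $\lambda$,
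$$(1-(1+c)\lambda)K\subset K^\lambda\subset(1+c\lambda)K.$$
So $K^\lambda$ contains $\{p=0\}$, and $\rho_\lambda(X)=\max\{s:sX\in K^\lambda\}$ satisfies $|\rho_\lambda-1|\le(1+c)\lambda$ on $\partial K$. Consequently
$$W(K^\lambda)-W(K)=\int_{\partial K}h(N)\int_1^{\rho_\lambda(X)}w(sX)s^{d-1}ds\,d\mathcal H^{d-1}(X). \tag{2.6}$$

Let $X$ be regular. Testing $\rho_\lambda(X)X\in K^\lambda$ against $N$ gives
$$\frac{\rho_\lambda(X)-1}\lambda\le\frac{h_L(N)-h(N)}{h(N)}.$$
Conversely, let $\gamma$ be smaller than the right side, and choose $Y\in L$ with $\langle Y,N\rangle=h_L(N)$. The gauge is differentiable at $X$, with gradient $N/h(N)$. Hence, for small $\lambda$,
$$p\big((1+\gamma\lambda)X-\lambda Y\big)=1+\lambda\Big(\gamma-\frac{h_L(N)}{h(N)}\Big)+o(\lambda)<1-\lambda .$$
This implies $(1+\gamma\lambda)X\in K^\lambda$. Thus $(\rho_\lambda(X)-1)/\lambda\to(h_L-h)(N)/h(N)$. By (2.3) and (2.4), dominated convergence applies in (2.6) and proves (2.5).

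*Step 3: the general case.* Let $D$ be the integral in the statement. Since $\dot h\ge h_{\{Y\}}-h$ for $Y\in K_1$, its integrand has an integrable minorant. So $D>-\infty$.

For compact convex $L\subset K_\tau$, (2.2) and (2.5) give
$$\liminf_{t\downarrow0}\frac{W(K_t)-W(K)}t\ge\frac{I(L)}\tau .$$
Let $L$ increase to $K_\tau$, and then let $\tau\downarrow0$. By monotone convergence, the lower limit is at least $D$.

For the opposite bound we may assume $D<\infty$. Differentiating (2.1) at $\lambda=0$ gives, for compact convex $L\subset K_t$,
$$G(W(L))-G(W(K))\le G'(W(K))\,I(L)\le G'(W(K))\,tD .$$
Let $L$ increase to $K_t$ and apply $G^{-1}$. For small $t$ this yields $W(K_t)\le W(K)+tD+o(t)$. ∎

Next we compute $\dot h$ for Wulff shapes. Let $\Omega\subset S^{d-1}$ be a set on which $h$ is finite, and let $\Xi:\Omega\to(-\infty,\infty]$ be arbitrary. The sets
$$K_t=\{X:\langle X,\omega\rangle\le h(\omega)+t\,\Xi(\omega)\text{ for all }\omega\in\Omega\}$$
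satisfy (2.2). Assume $K_1\ne\emptyset$. Then they are all nonempty.

**Lemma 2.2.** *If $N$ is the normal at a regular point $X\in\partial K$, then*
$$\dot h(N)=\Xi_*(N):=\inf\{\liminf_k\Xi(\omega_k):\omega_k\in\Omega,\ \omega_k\to N,\ h(\omega_k)\to h(N)\}.$$

*Proof.* The statement is translation invariant, so assume $0\in\operatorname{int}K$. Passing to the limit in the inequalities that define $K_t$ gives $h_{K_t}(N)\le h(N)+t\,\Xi_*(N)$. Thus $\dot h(N)\le\Xi_*(N)$.

Now let $\gamma\in\mathbb R$ satisfy $\gamma h(N)>\dot h(N)$. Then $(1+\gamma t)\langle X,N\rangle>h_{K_t}(N)$, so $(1+\gamma t)X\notin K_t$. Choose $\omega_t\in\Omega$ with
$$h(\omega_t)+t\,\Xi(\omega_t)<(1+\gamma t)\langle X,\omega_t\rangle. \tag{2.7}$$
Since $h(\omega_t)\ge\langle X,\omega_t\rangle$, we get $\Xi(\omega_t)<\gamma\langle X,\omega_t\rangle$.

Fix $Y\in K_1$, so that $\Xi\ge\langle Y,\cdot\rangle-h$ on $\Omega$. Inserting this in (2.7) gives
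$$0\le h(\omega_t)-\langle X,\omega_t\rangle\le O(t).$$
By lower semicontinuity of $h$, every cluster point of $\omega_t$ as $t\downarrow0$ is an outer normal at $X$. Hence $\omega_t\to N$, and then $h(\omega_t)\to h(N)$. It follows that $\Xi_*(N)\le\gamma h(N)$. Since $h(N)>0$ and $\gamma$ was arbitrary, $\Xi_*(N)\le\dot h(N)$. ∎

## 3. Proof of Theorem A

Take $d=n+1$, $K=\operatorname{epi}u$ and $w(x,s)=e^{-s}=(e^{s/\beta})^{-\beta}$. Then $W(K)=J(f)$, $h(y,-1)=\varphi(y)$ and $h(\theta,0)=h_{S_f}(\theta)$. Write $q(y)=\sqrt{1+|y|^2}$.

The boundary of $K$ has two parts. The first is the graph of $u$ over $\operatorname{int}S_f$, with normal $(\nabla u,-1)/q(\nabla u)$ and area element $q(\nabla u)\,dx$. The second is $\{(x,s):x\in\partial S_f,\ s\ge u(x)\}$, with normal $(n_f(x),0)$ almost everywhere. As $\dot h$ is $1$-homogeneous,
$$\int_{\partial K}\dot h(N)\,e^{-s}d\mathcal H^n=\int\dot h(y,-1)\,d\mu_f(y)+\int\dot h(\theta,0)\,d\nu_f(\theta). \tag{3.1}$$

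**(i)** For $y\in\operatorname{dom}\varphi$ put $\omega(y)=(y,-1)/q(y)$ and $\Xi(\omega(y))=\xi(y)/q(y)$. The corresponding Wulff shapes are $K_t=\operatorname{epi}(\varphi+t\xi)^*$, and $W(K_t)=J_t$.

The set $K_t$ is nonempty exactly when $\varphi+t\xi$ has an affine minorant. This forces the lower bound on $\xi$ in the theorem. So if that bound fails, $J_t=0$ for all $t>0$.

Suppose the bound holds. We have $u\le C_0$ on some ball with centre $x_0$ and radius $r$. The affine function $l(y)=\langle x_0,y\rangle-C_0-1$ then satisfies $\varphi-l\ge1+r|y|$. Hence $1+|y|+|\varphi|\le C'(\varphi-l)$, and so $\varphi+t_0\xi\ge l$ for some $t_0>0$. Replacing $\xi$ by $t_0\xi$, we may assume $K_1\neq\emptyset$.

Now $\omega(y_k)\to\omega(y)$ means $y_k\to y$, while $\omega(y_k)\to(\theta,0)$ means $|y_k|\to\infty$ and $y_k/|y_k|\to\theta$. Lemma 2.2 therefore gives
$$\dot h(y,-1)=\xi_0(y)\quad\mu_f\text{-a.e.},\qquad \dot h(\theta,0)=\xi_\infty(\theta)\quad\nu_f\text{-a.e.}$$
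Proposition 2.1 and (3.1) prove (1.2). They also show that both integrands are measurable and have integrable negative parts.

**(ii)** Apply (i) to $\xi$ and to $-\xi$. The left derivative is $-\int(-\xi)_0\,d\mu_f-\int(-\xi)_\infty\,d\nu_f$. Admissible sequences exist in both definitions, namely $y_k=y$ and $y_k=k\theta$. Hence $\xi_0\le-(-\xi)_0$ and $\xi_\infty\le-(-\xi)_\infty$. It follows that all four functions are integrable. The one-sided derivatives agree exactly when both inequalities are equalities almost everywhere. ∎

The criterion in (ii) can fail for continuous $\xi$. For $f=1_{[-1,1]}$ and $\xi(y)=|y|\sin y$, one has $J_t=2(1-|t|)$ for $|t|<1$.

**Corollary 3.1 ($L_p$ sums).** *Let $p>1$ and $f,g\in\mathcal A$, with $J(f)>0$ and $\varphi,\psi\ge0$. Put $\varphi_t=(\varphi^p+t\psi^p)^{1/p}$ for $t>0$, and $\varphi_0=\varphi$. Then*
$$\frac d{dt}\Big|_{0^+}\int e^{-\varphi_t^*}=\frac1p\int\psi^p\varphi^{1-p}d\mu_f+\frac1p\int h_{S_g}^p\,h_{S_f}^{1-p}\,d\nu_f .$$
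*Here $b^p\,0^{1-p}$ means $0$ if $b=0$ and $\infty$ if $b>0$.*

*Proof.* The function $\varphi_t$ is proper, convex and lower semicontinuous in $y$, and concave in $t$. So $K_t=\operatorname{epi}\varphi_t^*$ satisfies (2.2). Moreover $h_{K_t}(y,-1)=\varphi_t(y)$, and
$$h_{K_t}(\theta,0)=\lim_{r\to\infty}\frac{\varphi_t(r\theta)}r=\big(h_{S_f}(\theta)^p+t\,h_{S_g}(\theta)^p\big)^{1/p}.$$
Apply Proposition 2.1 and (3.1). ∎

This was known for smooth functions with full support and with $\varphi^p-c\psi^p$ convex [FXY, SZ]. In that case the boundary term is absent.

**Corollary 3.2 ($\alpha$-concave functions).** *Let $-1/n<\alpha<0$. Let $u,v\in\mathcal L$ be nonnegative, and assume that $\operatorname{dom}u$ has interior points. Put $F=(1-\alpha u)^{1/\alpha}$. Then*
$$\frac d{dt}\Big|_{0^+}\int\big(1-\alpha(\varphi+t\psi)^*\big)^{1/\alpha}dx=\int_{S_f}\psi(\nabla u)F^{1-\alpha}dx+\int_{\partial S_f}h_{S_g}(n_f)F\,d\mathcal H^{n-1}.$$

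*Proof.* Apply Proposition 2.1 with $V=1-\alpha\max(s,0)$, $\beta=1-1/\alpha>n+1$ and $K_t=\operatorname{epi}u+t\operatorname{epi}v$. Then split $\partial K$ as for (3.1). ∎

Li, Nguyen and Ye [LNY] proved this under additional hypotheses, including $\psi\le\beta_1\varphi+\beta_2$.

## 4. Proof of Theorem B

We prove more. For every Borel function $\Phi\ge0$ on $\mathbb R^{n+1}$ and every $t\in(0,\infty)^m$,
$$\int_{\operatorname{dom}u_t}\Phi(x,u_t(x))\,dx=\sum_{|\alpha|=n}t^\alpha\int\Phi\Big(\sum t_ix_i,\sum t_iu_i(x_i)\Big)d\Theta_\alpha. \tag{4.1}$$
We use the classical nonnegativity of mixed discriminants: for positive semidefinite matrices $A_i$, the polynomial $\det(\sum t_iA_i)$ has nonnegative coefficients.

*Step 1: approximation.* Put $u_{i,k}=u_i+|x|^2/(2k)$. Its conjugate $\varphi_{i,k}$ is finite and has Lipschitz gradient. Define
$$X_{i,k}(y)=\big(\nabla\varphi_{i,k}(y),\ \langle y,\nabla\varphi_{i,k}(y)\rangle-\varphi_{i,k}(y)\big).$$
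This point lies on the graph of $u_{i,k}$, hence in $\operatorname{epi}u_i$. Let
$$u_{t,k}(x)=\Big(\sum t_i\varphi_{i,k}\Big)^*(x)=\inf\Big\{\sum t_iu_{i,k}(x_i):\sum t_ix_i=x\Big\}.$$
The second expression shows that $u_{t,k}$ has the same domain as $u_t$ and decreases pointwise to $u_t$.

The Lipschitz map $T=\sum t_i\nabla\varphi_{i,k}$ satisfies
$$\big(T(y),u_{t,k}(T(y))\big)=\sum t_iX_{i,k}(y).$$
Its fibre $T^{-1}(x)=\partial u_{t,k}(x)$ is empty outside $\operatorname{dom}u_t$, and is a single point for a.e. $x\in\operatorname{dom}u_t$. Write $\det\nabla T=\sum t^\alpha D_{\alpha,k}(y)$, where $D_{\alpha,k}\ge0$.

Let $\rho_{\alpha,k}$ be the image of $D_{\alpha,k}\,dy$ under $(X_{1,k},\dots,X_{m,k})$. It is a measure on the closed set $Q=\prod\operatorname{epi}u_i$, and it does not depend on $t$. With $\Lambda_t(X_1,\dots,X_m)=\sum t_iX_i$, the area formula gives
$$\int_{\operatorname{dom}u_t}\Phi(x,u_{t,k}(x))\,dx=\sum t^\alpha\int_Q\Phi\circ\Lambda_t\,d\rho_{\alpha,k}. \tag{4.2}$$

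*Step 2: the limit.* Take $t=(1,\dots,1)$ and $\Phi(x,s)=e^{-|x|}$ in (4.2). This shows that the $\rho_{\alpha,k}$ are bounded on compact sets, uniformly in $k$. Along a subsequence they converge vaguely to Radon measures $\rho_\alpha$ on $Q$.

For each $t\in(0,\infty)^m$ the map $\Lambda_t$ is proper on $Q$. Indeed, writing $X_i=(x_i,s_i)$, we have $s_i\ge c|x_i|-C$, so an upper bound on $\sum t_is_i$ bounds all $s_i$ and $x_i$. Thus $\Phi\circ\Lambda_t\in C_c(Q)$ whenever $\Phi\in C_c(\mathbb R^{n+1})$. For such $\Phi$ we pass to the limit in (4.2), using dominated convergence on the left:
$$\int_{\operatorname{dom}u_t}\Phi(x,u_t(x))\,dx=\sum t^\alpha\int_Q\Phi\circ\Lambda_t\,d\rho_\alpha .$$
This is an identity between Radon measures, so it holds for all Borel $\Phi\ge0$.

Take $t=(1,\dots,1)$, and let $\Phi$ be the indicator of the complement of the graph of $u_t$. We find that, $\rho_\alpha$-almost everywhere,
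$$\sum s_i=u_t\Big(\sum x_i\Big)\le\sum u_i(x_i).$$
Since $s_i\ge u_i(x_i)$ on $Q$, it follows that $s_i=u_i(x_i)$ a.e. Let $\Theta_\alpha$ be the image of $\rho_\alpha$ under projection to $(x_1,\dots,x_m)$. Then (4.1) holds. Taking $\Phi=e^{-|x|}$ shows that $\Theta_\alpha$ is Radon, and taking $\Phi=e^{-s}$ gives (1.3).

*Step 3: analyticity.* Each integral in (1.3) is finite for all $t\in(0,\infty)^m$, and the $u_i$ are bounded below. Hence the integrals converge absolutely and locally uniformly when all $\operatorname{Re}t_i>0$, and are holomorphic there.

In case (i), $f_0=\exp(-(\varphi-c\psi)^*)$ belongs to $\mathcal A$, and $M(t)=J(f_0\oplus(c+t)\cdot g)$ for $t\ge0$. Apply the above to the pair $f_0,g$.

In case (ii), $\operatorname{dom}v$ is bounded. So $f(x)\le Ce^{-c|x+z|}$ for $z\in\operatorname{dom}v$. Formula (4.1), with $t=(1,1)$ and $\Phi=e^{-c|x|}$, gives $\int f(x)\,d\Theta_j<\infty$. Since $v$ is bounded on its domain,
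$$\sum_{j=0}^nt^j\int f(x)e^{-tv(z)}\,d\Theta_j(x,z)$$
is an entire function of $t$. It equals $M(t)$ for $t>0$. It also does so at $t=0$, because $f\oplus t\cdot g\to f$ off $\partial S_f$ as $t\downarrow0$, with a majorant $Ce^{-c|x|}$. Expanding the exponential gives the formula for $M^{(k)}(0)$. ∎

## 5. Proof of Theorem C

When $v$ is unbounded, differentiating (1.3) term by term at $t=0$ can produce $\infty-\infty$. We integrate by parts to obtain another representation of $M$, in which only one term of the second derivative can diverge.

### Proof of (i)

Translating $u$ and $v$ does not change $M$. Adding constants to them multiplies $M$ by $e^{c_1+c_2t}$, which does not affect the assertion. So assume
$$u,v\ge0,\qquad u(0)=v(0)=0,\qquad S_g\subset\{|z|\le R\},\qquad u\ge c|x|-C .$$
Below, $C$ denotes constants independent of the index $k$.

*Step 1: approximation.* Put
$$v_k=v+\frac{|x|^2}{2k},\qquad u_k=\Big(u+\frac{|x|^2}{2k}\Big)\,\square\,\frac{k|x|^2}2 .$$
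These functions are nonnegative and vanish at $0$, and $u_k\ge c|x|-C$. Their conjugates $\psi_k$ and $\varphi_k$ have Lipschitz gradients. Also $\varphi_k$ is strongly convex, $\psi_k\ge0$ and $|\nabla\psi_k|\le R$.

For $t\ge0$ let $U_t=(\varphi_k+t\psi_k)^*$. This function is finite and strongly convex, and its gradient is the inverse of the bi-Lipschitz map $\nabla\varphi_k+t\nabla\psi_k$.

Write $f\oplus t\cdot g=e^{-\hat u}$, with $\hat u=u$ if $t=0$. Then $U_t$ lies between the Moreau envelope $\hat u\,\square\,(k|x|^2/2)$ and the decreasing approximation of $\hat u$ from Section 4. Both converge pointwise to $\hat u$. Since $U_t\ge c|x|-C-cRt$, dominated convergence gives
$$M_k(t):=\int e^{-U_t}dx\longrightarrow M(t)\qquad(t\ge0). \tag{5.1}$$

Put $A=\nabla^2\varphi_k$, $B=\nabla^2\psi_k$, and
$$a(y)=u_k(\nabla\varphi_k(y)),\qquad b(y)=v_k(\nabla\psi_k(y))=\langle y,\nabla\psi_k(y)\rangle-\psi_k(y).$$
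Then $a\ge0$ and $0\le b\le R|y|$. Under the change of variables $y=\nabla U_t(x)$ we have $U_t(x)=a+tb$, and $\nabla^2U_t(x)=(A+tB)^{-1}$ a.e.

*Step 2: an identity.* Write $q$ both for $q(y)=\sqrt{1+|y|^2}$ and for $q(\nabla U_t)$. Let
$$H_t=\operatorname{div}\frac{\nabla U_t}q=\operatorname{tr}\big(\nabla_y^2q\;\nabla^2U_t\big)\ge0$$
be the mean curvature of the graph of $U_t$. Direct differentiation gives
$$\operatorname{div}\frac{\nabla U_t}{q^2}=\frac{2H_t}q-\frac{\Delta U_t}{q^2}. \tag{5.2}$$
All integrations by parts below are justified, because $\nabla U_t$ is Lipschitz and the weights decay exponentially. From $\int\operatorname{div}(e^{-U_t}\nabla U_t/q^2)\,dx=0$ and $|\nabla U_t|^2/q^2=1-q^{-2}$ we obtain
$$M_k(t)=\int e^{-U_t}\Big(\frac1{q^2}+\frac{2H_t}q\Big)dx-\int e^{-U_t}\frac{\Delta U_t}{q^2}\,dx. \tag{5.3}$$
In the variable $y$,
$$\begin{aligned}dx&=\det(A+tB)\,dy=\textstyle\sum_jt^jD_j\,dy,\\ H_t\,dx&=\operatorname{tr}\big(\nabla_y^2q\,\operatorname{cof}(A+tB)\big)dy=\textstyle\sum_jt^jE_j\,dy,\\ \Delta U_t\,dx&=\operatorname{tr}\operatorname{cof}(A+tB)\,dy=\textstyle\sum_jt^jF_j\,dy.\end{aligned}$$
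The coefficients $D_j,E_j,F_j$ are nonnegative and vanish for $j>n$. For the last two lines, note that $\operatorname{tr}(Z\operatorname{cof}(A+tB))$ is the coefficient of $s$ in $\det(A+tB+sZ)$, and that $Z$ is positive semidefinite in both cases.

Define positive measures on $[0,\infty)$, whose variable we also call $b$, by
$$\pi_{j,k}=b_\#\Big[e^{-a}\Big(\frac{D_j}{q^2}+\frac{2E_j}q\Big)dy\Big],\qquad\sigma_{j,k}=b_\#\Big[e^{-a}\frac{F_j}{q^2}\,dy\Big].$$
Then (5.3) reads
$$M_k(t)=\sum_jt^j\int e^{-tb}\,d(\pi_{j,k}-\sigma_{j,k}). \tag{5.4}$$

*Step 3: first moments.* We claim that
$$\sum_j\int(1+b)\,d(\pi_{j,k}+\sigma_{j,k})\le C. \tag{5.5}$$
Use the change of variables with $t=1$, and write $U=U_1$, $H=H_1$ and $\eta(x)=e^{-c|x|}$. Since $|x-\nabla\varphi_k(y)|\le R$, we have $e^{-a}\le C\eta(x)$. Since $a\ge0$ and $U(0)=0$, we have $b\le U\le\langle x,\nabla U\rangle$. Hence
$$1+b\le1+U\le(1+|x|)\,q .$$
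Put $\zeta=(1+|x|)\eta$. Because $|\nabla U/q|\le1$, integration by parts gives
$$\int\zeta H\,dx\le\int|\nabla\zeta|\,dx\le C.$$
Therefore
$$\sum_j\int(1+b)\,d\pi_{j,k}\le C\int\zeta\,(1+2H)\,dx\le C .$$
The corresponding sum for $\sigma_{j,k}$ is at most $C\int\eta(1+U)q^{-2}\Delta U\,dx$. By (5.2) and another integration by parts,
$$\begin{aligned}\int\eta(1+U)\frac{\Delta U}{q^2}dx&=\int\Big[\frac{2\eta(1+U)H}q+\eta\frac{|\nabla U|^2}{q^2}+(1+U)\frac{\langle\nabla\eta,\nabla U\rangle}{q^2}\Big]dx\\&\le\int(2\zeta H+\eta+c\,\zeta)\,dx\le C .\end{aligned}$$
This proves (5.5).

*Step 4: a second moment.* We claim that
$$\int b^2\,d\pi_{0,k}\le C. \tag{5.6}$$
Use $b\le Rq$ and the change of variables with $t=0$. This gives
$$\int b^2\,d\pi_{0,k}\le R^2\int e^{-U_0}(1+2qH_0)\,dx .$$
The integral $\int e^{-U_0}$ is bounded by (5.1). For the other term, consider
$$\Psi(x,r)=(x,U_0(x))+r\,\frac{(\nabla U_0(x),-1)}q,\qquad0<r<1 .$$
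This map is locally Lipschitz. It is injective, because $(x,U_0(x))$ is the point of $\operatorname{epi}U_0$ nearest to $\Psi(x,r)$. Its Jacobian is
$$q\det\big(I+r\,\nabla_y^2q\,\nabla^2U_0\big)\ge r\,qH_0,$$
since a product of two positive semidefinite matrices has nonnegative eigenvalues.

The last coordinate of $\Psi(x,r)$ is at most $U_0(x)$. The image of $\Psi$ lies within distance $1$ of $\operatorname{epi}U_0$, hence in a set $\{s\ge c|x|-C\}$. The area formula now gives
$$\frac12\int e^{-U_0}qH_0\,dx\le\int_{\{s\ge c|x|-C\}}e^{-s}\,dx\,ds<\infty .$$
The right side does not depend on $k$, which proves (5.6).

*Step 5: conclusion.* By (5.5) the measures are bounded and tight. Along a subsequence they converge weakly to measures $\pi_j,\sigma_j$, which still satisfy (5.5) and (5.6). Put $\tau_j=\pi_j-\sigma_j$. By (5.1) and (5.4),
$$M(t)=\sum_{j=0}^nt^j\int e^{-tb}\,d\tau_j\qquad(t\ge0).$$
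The first moments are finite, so $M\in C^1[0,\infty)$. For $t>0$,
$$M''(t)=\sum_j\int\big(j(j-1)t^{j-2}-2jt^{j-1}b+t^jb^2\big)e^{-tb}\,d\tau_j .$$
For $j\ge1$, dominated convergence applies as $t\downarrow0$, because $tb^2e^{-tb}\le b$. For $j=0$, apply monotone convergence to $\pi_0$ and $\sigma_0$ separately. We obtain
$$\lim_{t\downarrow0}M''(t)=2\tau_2([0,\infty))-2\int b\,d\tau_1+\int b^2d\pi_0-\int b^2d\sigma_0 .$$
Only the last integral can be infinite, so the limit exists in $[-\infty,\infty)$. The equality of the two limits in (1.4) follows from l'Hôpital's rule. ∎

The value $-\infty$ does occur. For $f=1_{[-1,1]}$ and $v(z)=z^2/(1-z^2)$ on $(-1,1)$, one has $M(t)=2+t\int_{-1}^1e^{-tv}dz$, while $\int_{-1}^1v\,dz=\infty$.

### Proof of (ii)

For $s\ge2$ put
$$r(s)=s-\frac{1+\frac12\sin\log s}{s}.$$
Then $r>0$, and
$$r'=1+\frac{1+\frac12(\sin\log s-\cos\log s)}{s^2}>1,\qquad r''=-\frac{2+\frac12(\sin\log s-3\cos\log s)}{s^3}<0 .$$
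Hence $v(x)=\min\{s\ge2:|x|\le r(s)\}$ is finite, belongs to $\mathcal L$, and is $1$-Lipschitz. Infimal convolution with $|x|$ leaves $1$-Lipschitz functions unchanged. So $(f\oplus t\cdot g)(x)=e^{-tv(x/t)}$. With $\kappa_n$ the volume of the unit ball,
$$M(t)=t^n\int e^{-tv}dx=\kappa_nt^{n+1}\int_2^\infty e^{-ts}r(s)^n\,ds .$$
We have $r(s)^n=s^n-ns^{n-2}(1+\frac12\sin\log s)+O(s^{n-4})$. The remainder is in particular $O(s^{n-5/2})$, so it contributes $O(t^{5/2})$. Extending the other integrals to $(0,\infty)$ costs $O(t^{n+1})$, since $n\ge2$. Therefore
$$M(t)=n!\,\kappa_n-n\kappa_nt^2\Big[\Gamma(n-1)+\tfrac12\operatorname{Im}\big(\Gamma(n-1+i)\,t^{-i}\big)\Big]+O(t^{5/2}).$$
As $J(f)=n!\,\kappa_n$, we get $\delta J(f,g)=0$. The Gamma function has no zeros, so the bracket is a nonconstant periodic function of $\log t$. ∎

## 6. Proof of Theorem D

Write $x=(x',x'')\in E\times E^\perp$. Since $f$ vanishes off $E$, the substitution $x''=tz''$ gives
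$$\frac{M(t)}{t^\ell}=\int_{P\operatorname{dom}v}I_t(z'')\,dz'',\qquad I_t(z'')=\int_E\sup_{z'\in E}f(x'-tz')\,g(z',z'')^t\,dx'. \tag{6.1}$$
For $t\le1$ we have $f\oplus t\cdot g\le Ce^{-c|x|}$, so $I_t$ is uniformly bounded.

Fix $z\in\operatorname{dom}v$ with $Pz=z''$. After a translation in $x'$,
$$I_t(z'')=e^{-tv(z)}\int_E\exp\Big(-\min_{\zeta\in E}\big[u(x'-\zeta)+t\,(v(z+\zeta/t)-v(z))\big]\Big)dx'.$$
As $t\downarrow0$, the difference quotient $t(v(z+\zeta/t)-v(z))$ increases to $v^\infty(\zeta)$. The functions of $\zeta$ in brackets are lower semicontinuous and have compact sublevel sets. Hence their minima increase to $(u\,\square\,v^\infty)(x')$, which is at most $u(x')$. By dominated convergence,
$$I_t(z'')\to\int_Ee^{-(u\,\square\,v^\infty)}\in(0,\infty).$$
Formula (1.5) follows by bounded convergence if $P\operatorname{dom}v$ has finite volume, and by Fatou's lemma otherwise. For $\ell=1$, it says that $\delta J(f,g)$ exists for every $g$.

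Now let $\ell\ge2$, and put
$$r(s)=s^{1-1/\ell}(1+\varepsilon\sin\log s)^{1/\ell}\quad(s>0),\qquad r(0)=0 .$$
With $\gamma=1-1/\ell\in(0,1)$, we have, uniformly in $s$,
$$r'=s^{\gamma-1}(\gamma+O(\varepsilon)),\qquad r''=s^{\gamma-2}(\gamma(\gamma-1)+O(\varepsilon)).$$
So for small $\varepsilon>0$ the function $r$ is increasing and concave, and $v_0(z'')=r^{-1}(|z''|)$ is convex. Take
$$g(z',z'')=1_{\{|z'|\le1\}}\,e^{-v_0(z'')} .$$
Then $g\in\mathcal A$ and $J(g)>0$. By (6.1),
$$M(t)=t^\ell\int_{E^\perp}e^{-tv_0}\,dz''\ \cdot\int_E\sup_{|z'|\le1}f(x'-tz')\,dx'.$$
The last factor tends to $\int_Ef\in(0,\infty)$. Also
$$t^\ell\int_{E^\perp}e^{-tv_0}dz''=\kappa_\ell t^{\ell+1}\int_0^\infty e^{-ts}r(s)^\ell ds=\kappa_\ell\,t\,\Big[\Gamma(\ell)+\varepsilon\operatorname{Im}\big(\Gamma(\ell+i)\,t^{-i}\big)\Big].$$
Thus $M(t)/t$ has no limit as $t\downarrow0$, and $\delta J(f,g)$ does not exist. ∎
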